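\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newcommand{\br}{\bar r}
\newcommand{\bs}{\bar s}
\newcommand{\tx}{\tilde\xi}
\newcommand{\tz}{\tilde\zeta}
\newcommand{\cP}{{\cal P}}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cD}{{\cal D}}
\begin{document}

\centerline{\bf Shock Waves Beyond the Hubble Length}
\centerline{\bf with the Same Equation of State on Both Sides}
\vspace{.3cm}
\centerline{Claude. Autonomous unpublished manuscript}
\small

\begin{abstract}
We construct solutions of the Einstein equations for a perfect fluid in which a flat Friedmann-Robertson-Walker (FRW) universe is bounded by a shock wave that leaves the Big Bang infinitely many Hubble lengths from the center, and in which one equation of state $p=\sigma\rho$ holds on {\em both} sides of the shock. The shock is subluminous and satisfies the Lax conditions. The spacetime has complete Cauchy surfaces, and all of the matter ahead of the shock comes from a curvature singularity at which $2M/\br\to\infty$. For pure radiation, $\sigma=1/3$, the solution exists for all time. It passes through the Hubble length with nonzero pressure, and no second shock forms. For any other $\sigma\in(0,1)$ we obtain such solutions from the Big Bang up to any prescribed time. In the shock wave cosmology of Smoller and Temple the outer equation of state could not be imposed, and the solution ended at the Hubble length. The pure radiation shock later found by Alexander lies within the Hubble length.
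\end{abstract}

\section{Introduction}

If the uniform expansion of the galaxies fills only a bounded region, then one expects a wave at its edge. For such a model to be relevant to cosmology, the wave should start out beyond one Hubble length from the center. In a flat FRW metric this is the region $2M/\br>1$, where $\br$ is the area radius and $M$ is the mass function.

Smoller and Temple \cite{ST03,ST04} proposed a model of this kind. They matched the FRW metric with $p=\sigma\rho$ to a metric that depends only on the timelike coordinate $\br$. Their main results, Theorems 6--8 of \cite{ST04}, give one compressive solution of their matching equations for each $0<\sigma<1$, and show that it is subluminous exactly when $\sigma\le1/3$. Two limitations are noted there. The outer pressure is an output of the equations, so the two sides are not the same fluid. The solution also stops when the Hubble length reaches the shock, and is continued only approximately, by neglecting the pressure. There is a further difficulty with the outer field equations, which we explain at the end of Section 2.

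More is known within the Hubble length. The explicit shocks of Cahill and Taub \cite{CT} and of Smoller and Temple \cite{ST95} have different equations of state on the two sides. Alexander \cite{Al} proved that a self-similar shock exists with $p=\rho/3$ on both sides, by deforming the FRW interior. The corresponding problem beyond the Hubble length is left open in \cite{Al} and in the survey \cite{ATS}, and we know of no later solution.

In this paper we construct such shocks beyond the Hubble length. We keep the interior {\em exactly} FRW, and allow the exterior to be inhomogeneous. For $p=\rho/3$, Theorem \ref{thm1} gives a globally hyperbolic solution for $0<t<\infty$ whose only discontinuity is one Lax shock. The number of Hubble lengths from the center to the shock falls from $\infty$ to a limit just below $1/\sqrt3$. Theorem \ref{thm2} gives solutions for every $0<\sigma<1$ on any finite time interval starting at the Big Bang. In particular, subluminous shocks are not restricted to $\sigma\le1/3$. In all of these solutions the shock leaves the Big Bang at the speed of sound.

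We prescribe the shock and solve for the flow, as in the inverse method of classical gas dynamics. A Lax shock is supersonic relative to the gas ahead of it, so it is a Cauchy curve for that gas in backward time, and local existence is routine. The problem is to show that the backward solution reaches the Big Bang everywhere before any gradient blows up. For this we use Riccati equations for gradient variables, an idea due to Lax \cite{Lax64}, together with an invariant region, cf.\ \cite{CCS}. Invariant regions for gradient variables were used for the nonrelativistic radial Euler equations by Chen, El-Katri, Hu and Shen \cite{CEHS}. The new ingredient is the region itself. It connects the nearly sonic states next to the shock with the nearly homogeneous, anisotropic states next to the singularity.

In Section 2 we write the field equations in variables that measure the departure from FRW. In Section 3 we define the shock and compute the data on its outer side. The theorems are stated and proved in Section 4. In Section 5 we estimate the shock position. For weak radiation shocks, the shock lies about $1.58$ Hubble lengths out at the time $t_0$ when it first becomes visible at the center, and it crosses the Hubble length at about $5.6\,t_0$. Section 6 records what remains open.

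\section{The Einstein Equations in the Frame of the Fluid}

We set the speed of light and $8\pi{\cal G}$ equal to one, fix $0<\sigma<1$, and write
\[
c=\sqrt\sigma,\qquad m=\frac{1+3\sigma}{2},\qquad b=\frac{1-\sigma}{2(1+\sigma)}.
\]
Thus $c$ is the {\em sound} speed, $\frac12<m<2$, and $c/m\le1/\sqrt3$. The flat FRW solution with $p=\sigma\rho$ is
\begin{equation}\label{frw}
ds^2=-dt^2+R^2(dr^2+r^2d\Omega^2),\quad R=t^{\frac1{m+1}},\quad H=\frac1{(m+1)t},\quad\rho=3H^2 .
\end{equation}

Now let $\gamma+\br^2d\Omega^2$ be any spherically symmetric metric, where $\gamma$ is a two dimensional Lorentzian metric. Let $e_0$ be the fluid velocity and $e_1$ the outward unit vector orthogonal to it. Define $U$, $K$, the acceleration $a$ and the shear $\Sigma$ by
\begin{equation}\label{frame}
e_0\ln\br=U,\qquad e_1\ln\br=K,\qquad[e_0,e_1]=ae_0-(U-\Sigma)e_1 .
\end{equation}
We extend the Hubble constant to this setting by
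\[
H^2=\frac{2M}{\br^3}=\br^{-2}+U^2-K^2 .
\]
Then $N=2M/\br=(H\br)^2$, so $\sqrt N$ counts Hubble lengths. For (\ref{frw}) we have $U=H$, $K=1/\br$ and $\Sigma=a=0$.

Let $T$ denote the restriction of the stress tensor to $\gamma$. Three of the Einstein equations say that
\begin{equation}\label{hess}
\nabla^2\br=\tfrac12\br\,\{H^2\gamma-T+({\rm tr}\,T)\gamma\}.
\end{equation}
Together with the Euler equations, they take the standard form (cf.\ \cite{MS})
\begin{equation}\label{first}
\begin{aligned}
e_0U&=aK-U^2-\tfrac12(H^2+p),&e_1U&=-K\Sigma,\\
e_0K&=U(a-K),&e_1K&=U(U-\Sigma)-K^2+\tfrac12(H^2-\rho),\\
e_0\rho&=-(\rho+p)(3U-\Sigma),\ &e_1p&=-(\rho+p)a .
\end{aligned}
\end{equation}
These imply
\begin{equation}\label{dH}
e_0H^2=-U(3H^2+p),\qquad e_1H^2=-K(3H^2-\rho).
\end{equation}
The angular Einstein equation says that the Gauss curvature of $\gamma$, which is $e_0(U-\Sigma)+(U-\Sigma)^2-e_1a-a^2$, equals $H^2-\frac12(\rho+p)$. This is the first of the following two equations. The second comes from applying $[e_0,e_1]$ to $\rho$, with $p=\sigma\rho$:
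\begin{equation}\label{second}
\begin{aligned}
e_0\Sigma+e_1a&=\Sigma(\Sigma-2U)+a(K-a)-\tfrac12(3H^2-\rho),\\
e_0a+\sigma e_1\Sigma&=-3\sigma K\Sigma+a\{(3\sigma-1)U+(1-\sigma)\Sigma\}.
\end{aligned}
\end{equation}

\begin{Lemma}\label{int}
Equations (\ref{second}) imply all integrability conditions of (\ref{frame}), (\ref{first}), viewed as equations for ${\bf u}=(\ln\br,\ln\rho,U,K)$.
\end{Lemma}

\noindent{\bf Proof:} Let ${\cal E}_1,{\cal E}_2$ be the left sides minus the right sides in (\ref{second}). Substituting (\ref{frame}), (\ref{first}) and (\ref{dH}) into $e_0(e_1{\bf u})-e_1(e_0{\bf u})-[e_0,e_1]{\bf u}$ gives $(0,-\frac{1+\sigma}{\sigma}{\cal E}_2,-K{\cal E}_1,-U{\cal E}_1)$. $\Box$
\vspace{.2cm}

The sound rays are tangent to $D_\pm=e_0\pm ce_1$. Put $\cP=\Sigma+a/c$ and $\cQ=\Sigma-a/c$. The equations for ${\bf u}$ then have the form
\begin{equation}\label{Fpm}
D_+{\bf u}=F_+({\bf u},\cQ),\qquad D_-{\bf u}=F_-({\bf u},\cP),
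\end{equation}
and (\ref{second}) is equivalent to
\begin{equation}\label{ric}
\begin{aligned}
-D_+\cP={}&\cP\left\{\tfrac32(1-\sigma)U+cK-\tfrac{1-\sigma}2\cP-\tfrac{1+\sigma}2\cQ\right\}\\
&+(mU+2cK)\cQ+\tfrac12(3H^2-\rho),
\end{aligned}
\end{equation}
together with its mirror image under $D_+\leftrightarrow D_-$, $\cP\leftrightarrow\cQ$, $K\to-K$.

Where $0<\rho<3H^2$, we remove the scale by setting
\[
h=\frac UH,\quad x=\frac{cK}H,\quad w=1-\frac\rho{3H^2},\quad P=\frac{\cP}{Hw},\quad Q=\frac{\cQ}{Hw},\quad L_\pm=-\frac1HD_\pm .
\]
We call $(h,x,w,P,Q)$ the {\em state}. Note that $L_\pm$ point toward the past. With $\hat m=m-\frac32\sigma w>\frac12$, equations (\ref{first})--(\ref{ric}) become
\begin{align}
L_+\ln H&=(1+\hat m)h+\tfrac32xw,\qquad L_+\ln\br=-(h+x),\label{LH}\\
L_+h&=\hat m(1-h^2)+xw(Q-\tfrac32h),\label{Lh}\\
L_+x&=\sigma hw(Q-\tfrac32h)-\hat mhx+(1-\tfrac32w)\{x^2+\sigma(1-h^2)\},\label{Lx}\\
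L_+\ln w&=(1-w)\{(1+\sigma)Q-3\sigma h+3x\},\label{Lw}\\
L_+P&=\tfrac32+(mh+2x)Q\nonumber\\
&\quad-P\left\{\tfrac32\sigma wh+(2-\tfrac32w)x+\tfrac{1-\sigma}2wP+(1+\sigma)(1-\tfrac w2)Q\right\}.\label{LP}
\end{align}
The equations for $L_-$ follow by $x\to-x$, $P\leftrightarrow Q$. In place of $P$ and $Q$ we mostly use
\begin{equation}\label{xz}
\xi=(1+\sigma)P-m-2x,\qquad\zeta=(1+\sigma)Q-m+2x .
\end{equation}

We close this section by explaining why we do not use the outer metric of \cite{ST04}. It is of Kantowski-Sachs type, cf.\ \cite{Se}, so $K=a=0$ and $N=1+U^2$. Equations (\ref{first}) hold for any perfect fluid, and those for $e_1K$ and $e_0\rho$ give
\[
e_0\rho=(\rho+p)\,\frac{H^2-\rho-4U^2}{2U}.
\]
In Theorem 6 of \cite{ST04}, the outer density and pressure are positive and tend to zero as $N\downarrow1$, at a finite value of $\br$. Near that limit the right side above is positive, and a positive increasing density cannot tend to zero. So that metric cannot satisfy all of the perfect fluid equations. The discrepancy enters at equation (4.11) of the arXiv version, where the equation of hydrostatic equilibrium is applied with $\br$ timelike. Nothing below depends on this remark.

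\section{Shock Matching with One Equation of State}

Consider an outgoing timelike curve $r=r(t)$ in (\ref{frw}), with unit tangent ${\bf t}$ and outward unit normal ${\bf n}$. Let $s=R\dot r$ be its speed relative to the FRW fluid, and $\bs$ its speed relative to an outer fluid of density $\bar\rho$. The Rankine-Hugoniot conditions require $T({\bf t},{\bf n})$ and $T({\bf n},{\bf n})$ to be continuous, cf.\ \cite{Ta}. When $p=\sigma\rho$ on both sides, this means that $\rho s/(1-s^2)$ and $\rho(s^2+\sigma)/(1-s^2)$ are continuous. In terms of the relative rapidity $\beta$ of the two fluids, the nontrivial solutions are
\begin{equation}\label{rh}
s\bs=\sigma,\qquad\bs-s=(1-\sigma)\tanh\beta,\qquad\frac{\bar\rho}\rho=\frac{s(1-\bs^2)}{\bs(1-s^2)} .
\end{equation}
For $\beta>0$ they satisfy
\begin{equation}\label{lax}
0<\bar\rho<\rho,\qquad\sigma<s<c<\bs<1 .
\end{equation}
So the shock is compressive and subluminous, and it meets the Lax conditions \cite{Lax57}. Reversing the sign of $\beta$ exchanges $s$ and $\bs$. Hence $j(\beta)=\frac c{1+\sigma}\ln(\rho/\bar\rho)$ is odd, and
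\begin{equation}\label{weak}
j=\beta+O(\beta^3),\qquad s=c-\tfrac{1-\sigma}2\beta+O(\beta^2),\qquad\bs=c+\tfrac{1-\sigma}2\beta+O(\beta^2).
\end{equation}

We now choose the shock. Let $\eta=\int_0^tdt/R=1/(mHR)$, and let $z=1/\sqrt N=m\eta/r$. Given $r_*>0$ and a small $\epsilon>0$, we take the strength $\beta$ inversely proportional to the number of Hubble lengths:
\begin{equation}\label{shock}
\beta=\epsilon z,\qquad\frac{dr}{d\eta}=s(\beta),\qquad r=r_*\ \mbox{ at }\ \eta=0 .
\end{equation}
Then $\dot z=Hz(m-sz)$. Thus the shock exists for all $t>0$, it satisfies $sz<m$, and $z$ increases from $0$ to the first root $z_\infty=m/c+O(\epsilon)$ of $sz=m$. We write $s_\infty=m/z_\infty<c$ for the final speed.

On the outer side we take $\br$ to be continuous and $\bar\rho$ from (\ref{rh}). We obtain $e_0,e_1$ from the FRW frame by an inward boost of rapidity $\beta$, so that ${\bf t}$ is parallel to $e_0+\bs e_1$. Continuity of $d\br$ then means
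\begin{equation}\label{UK}
U=H(\cosh\beta-z\sinh\beta),\qquad K=H(z\cosh\beta-\sinh\beta).
\end{equation}
In particular $H$ is continuous, and $w=1-\bar\rho/\rho$. We call data $({\bf u},\Sigma,a)$ on a curve {\em compatible} if the derivative of ${\bf u}$ along the curve is the one prescribed by (\ref{Fpm}).

\begin{Lemma}\label{data}
There are smooth functions $\Sigma,a$ on the shock for which the outer data are compatible, and for which the second fundamental form of the shock is the same from both sides. Uniformly for $0<t<\infty$,
\begin{equation}\label{dataest}
\begin{gathered}
w=\tfrac{1+\sigma}c\beta+O(\beta^2),\quad h=1-z\beta+O(\beta^2),\quad0<x=cz-c\beta+O(\beta^2),\\
w\xi=2/b+O(w),\qquad\zeta=O(w).
\end{gathered}
\end{equation}
\end{Lemma}

\noindent{\bf Proof:} A curve with tangent $\cosh\chi\,e_0+\sinh\chi\,e_1$ has geodesic curvature
\[
\kappa={\bf t}\chi+a\cosh\chi+(U-\Sigma)\sinh\chi .
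\]
Let a prime denote $e_0+\bs e_1$ on the outer side, so that $t'=\cosh\beta-\bs\sinh\beta$. By (\ref{UK}), continuity of $\kappa$ and compatibility of $\bar\rho$ are, respectively, the equations
\begin{equation}\label{lin}
\begin{aligned}
\bs\Sigma-a&=H(1-\bs z)\sinh\beta+\beta',\\
c\Sigma-\bs a/c&=3cH(\bs-z)\sinh\beta-j(\beta)' .
\end{aligned}
\end{equation}
Since $\bs>c$, they determine $\Sigma$ and $a$. The second fundamental form has components $\kappa$ and ${\bf n}\br/\br$, so it is continuous. By (\ref{hess}), compatibility of $U$ and $K$ is equivalent to
\[
{\bf t}({\bf t}\br)-\kappa\,{\bf n}\br=-\tfrac12\br\{H^2+T({\bf n},{\bf n})\},\qquad
{\bf t}({\bf n}\br)-\kappa\,{\bf t}\br=-\tfrac12\br\,T({\bf t},{\bf n}).
\]
These hold on the FRW side, and every term in them is continuous. Compatibility of $\br$ follows from (\ref{UK}).

The first line of (\ref{dataest}) follows from (\ref{weak}) and (\ref{UK}). Next, $\beta'=H\beta(m-cz)+O(H\beta^2)$, so the difference and the sum of the equations (\ref{lin}) are
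\[
(\bs-c)\cP=2H\beta+O(H\beta^2),\qquad(\bs+c)\cQ=2H\beta(m-2cz)+O(H\beta^2).
\]
Hence $wP=\frac4{1-\sigma}+O(\beta)$ and $(1+\sigma)Q=m-2x+O(\beta)$, which is the second line. $\Box$

\section{Shock Wave Solutions Beyond the Hubble Length}

We say that the shock (\ref{shock}) {\em has a complete exterior up to time} $t_f\le\infty$ if there is a spherically symmetric spacetime $(0,t_f)\times{\bf R}^3$, with time $t$ and radial label $r$, that has the following properties.

\begin{itemize}
\item[(i)] On $r\le r(t)$ it is the FRW solution (\ref{frw}). On $r\ge r(t)$ it is a smooth solution of the Einstein equations for a perfect fluid with $\bar p=\sigma\bar\rho>0$.
\item[(ii)] At $r=r(t)$ the metric is $C^{1,1}$ in Gaussian normal coordinates, the Einstein equations hold weakly with no delta function sources, and (\ref{rh}), (\ref{lax}) hold.
\item[(iii)] Each surface $t=const.$ is a complete, piecewise smooth, spacelike Cauchy surface.
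\item[(iv)] Each outer particle path reaches $t=0$ in finite proper time into the past. In this limit $\br\to0$, $2M/\br\to\infty$ and $R_{ijkl}R^{ijkl}\to\infty$.
\end{itemize}

\begin{Theorem}\label{thm1}
Let $\sigma=1/3$. There is an $\epsilon_0>0$ such that, for all $0<\epsilon<\epsilon_0$ and all $r_*>0$, the shock (\ref{shock}) has a complete exterior up to time $t_f=\infty$. It overtakes every outer particle. The number of Hubble lengths from the center to the shock decreases from $\infty$ at $t=0$ to $s_\infty<1/\sqrt3$ as $t\to\infty$.
\end{Theorem}

\begin{Theorem}\label{thm2}
Let $0<\sigma<1$, $r_*>0$ and $0<t_f<\infty$. For all sufficiently small $\epsilon>0$, the shock (\ref{shock}) has a complete exterior up to time $t_f$. It starts infinitely many Hubble lengths from the center, and it passes through the Hubble length before $t_f$ if $\eta(t_f)>r_*/(m-c)$.
\end{Theorem}

We prove the two theorems together, and refer to their hypotheses as Case I and Case II. The statements about the Hubble length follow from (\ref{shock}) and from $r\le r_*+c\eta$.

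\subsection{The backward Cauchy problem}

We use characteristic coordinates $\lambda\le\mu$, in which
\[
D_+=A^{-1}\partial_\lambda,\qquad D_-=-B^{-1}\partial_\mu,\qquad A,B>0 .
\]
The commutator relation in (\ref{frame}) is equivalent to
\begin{equation}\label{AB}
D_-\ln A=U-\Sigma-ca,\qquad D_+\ln B=U-\Sigma+ca .
\end{equation}
The data are placed on the diagonal $\cC=\{\lambda=\mu\}$, whose tangent is $(A-B)e_0+c(A+B)e_1$. Because $\bs>c$, the tangent to the shock has this form with $A>B>0$.

In Case I, $\cC$ is the whole shock, with $\lambda=\ln t$. Then $HB$ has a positive limit as $\lambda\to\infty$.

In Case II, $\cC$ is the shock up to time $t_f$, followed by a spacelike curve on which $HA=HB=\frac12$. On this curve we may assign $\xi$ and $\zeta$ freely, and obtain compatible data by integrating along the tangent $E=\frac12(L_--L_+)$. Define $J$ by $(1+\sigma)J=\frac12(\xi+\zeta)+m-(m+1)h$. By (\ref{LH})--(\ref{Lw}),
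\begin{gather*}
Eh=-xwJ,\qquad Ex=-\sigma hwJ-(1-\tfrac32w)\{x^2+\sigma(1-h^2)\},\\
E\ln w=(1-w)\{\tfrac12(\xi-\zeta)-x\},\qquad E\ln H=-\tfrac32xw .
\end{gather*}
As $\epsilon\to0$, the value of $x$ on the shock tends to $mc\eta/(r_*+c\eta)<m$. So we can fix $x_1\in(\frac12,m)$, independent of $\epsilon$, with $x<x_1$ up to time $t_f$. Fix an integer $n$ with $n(m-x_1)\ge8$, and put
\[
\psi(x)=48(4x-1)_+^n .
\]
We assign $\xi,\zeta$ in three stages.

First take $\xi=\psi(x_1)+1$ and $\zeta=1$, until $x\le\frac1{10}$. Next take $\xi=\nu+x$ and $\zeta=\nu-x$ with $\nu=\frac12$, until $h\ge1+w$. In these stages $Ex=-x^2+O(\epsilon)$. In the second, $w$ is constant and $Eh=xw\{\frac1{2(1+\sigma)}+O(\epsilon)\}$. Positive solutions of $Ex=-x^2$ have divergent integral, so the lengths of both stages are bounded independently of $\epsilon$. Finally take $\nu=(m+1)h-m$. Then $J=0$, both $h$ and $w$ are constant, and $x$ decreases to $c\sqrt{h^2-1}>0$ as $\lambda\to\infty$.

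At each junction, including the one at $t_f$, we interpolate $HA,HB,\xi,\zeta$ smoothly and convexly. We do this over an interval so short that the changes in $x$, $\ln w$ and $(1-h)/w$ are negligible. Then $H$ decreases along $\cC$, and on the added part of $\cC$,
\begin{equation}\label{aux}
\begin{gathered}
0<x<x_1,\qquad w=O(\epsilon),\qquad1-h=O(w),\\
\xi>\psi(x),\qquad w\xi\le2/b+o(1),\qquad-m/2<\zeta<2 .
\end{gathered}
\end{equation}

In both cases we solve the $D_+$ equations in (\ref{Fpm}), equation (\ref{ric}) and its mirror image, and (\ref{AB}). This is a diagonal {\em semilinear} system for $({\bf u},\cP,\cQ,\ln A,\ln B)$, and $\cC$ is noncharacteristic. Let $\cD$ be the union of the triangles $\{\lambda_0\le\lambda\le\mu\le\mu_0\}$ on which it has a smooth solution. Picard iteration, with the nonlinearity cut off outside a compact set, gives the usual facts. The solution is unique, $\cD$ is a relatively open neighborhood of $\cC$, and
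\begin{equation}\label{cont}
(\lambda_0,\mu_0)\in\cD\ \mbox{ if the solution exists and is bounded on }\ \lambda_0<\lambda\le\mu<\mu_0 .
\end{equation}

The $D_-$ equations in (\ref{Fpm}) then hold as well. Indeed, $Z=D_-{\bf u}-F_-$ vanishes on $\cC$ by compatibility, and
\[
D_+Z=D_-F_+-D_+F_-+[D_+,D_-]{\bf u}.
\]
When we substitute $D_-{\bf u}=F_-+Z$, the terms without $Z$ cancel by Lemma \ref{int}. So $Z$ solves a homogeneous linear equation along $D_+$, and $Z=0$. The metric in which $e_0,e_1$ are orthonormal therefore solves all of the Einstein equations on $\cD$.

\subsection{Continuation to the Big Bang}

The main estimate is the following.

\begin{Lemma}\label{main}
In both cases, if $\epsilon$ is sufficiently small, then $H^2>0$ and $0<w<1$ throughout $\cD$. The quantities $x$, $Q$ and $wP$ are bounded on $\cD$, and
\begin{equation}\label{bounds}
|1-h|\le\tfrac1{20},\qquad|x|w\le\tfrac c{10},\qquad\hat mh+\tfrac32xw+\tfrac w2\{(1-\sigma)P+(1+\sigma)Q\}>0 .
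\end{equation}
In Case I the bound on $\epsilon$ does not depend on $r_*$.
\end{Lemma}

We first deduce the theorems, and prove the lemma in Section 4.3.
\vspace{.2cm}

\noindent{\bf Proof of Theorems \ref{thm1} and \ref{thm2}:} By (\ref{LH}) and (\ref{bounds}),
\begin{equation}\label{mono}
1\le L_\pm\ln H\le4 .
\end{equation}
By (\ref{AB}), the last expression in (\ref{bounds}) is $L_+\ln(HB)$. Hence $(HB)(\lambda,\mu)\ge(HB)(\mu,\mu)$, and the function $\Phi(\mu)=\int_0^\mu(HB)(\mu',\mu')\,d\mu'$ satisfies
\begin{equation}\label{Phi}
L_+\Phi=0,\qquad0<L_-\Phi\le1,\qquad\Phi\to\infty\ \mbox{ as }\ \mu\to\infty .
\end{equation}

We claim that $H\to\infty$ along every past inextendible particle path in $\cD$. The tangent to such a path is $\frac12(L_++L_-)$, so $\lambda$ decreases and $\mu$ increases. Suppose that $H$ stays bounded. Then $\lambda$ stays bounded, because $H(\lambda,\mu)\ge H(\lambda,\lambda)\to\infty$ as $\lambda\to-\infty$. By (\ref{mono}) and (\ref{Phi}), $\mu$ also stays bounded. So the path tends to a point $(\lambda_0,\mu_0)$. Each point of $\lambda_0<\lambda\le\mu<\mu_0$ lies in a triangle whose vertex is on the path. Hence this set lies in $\cD$, and $H$ is bounded on it by (\ref{mono}).

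By Lemma \ref{main}, $U,K,\cP,\cQ$ are $O(H)$. Therefore $L_+\ln\br$, $L_+\ln\rho$, $L_+\ln B$ and $L_-\ln A$ are bounded. Integrating from $\cC$ and using (\ref{mono}), we see that every unknown is bounded. By (\ref{cont}), $(\lambda_0,\mu_0)\in\cD$, so the path can be extended. This contradiction proves the claim.

Define $t$ on $\cD$ by $H=1/((m+1)t)$. This agrees with FRW time on the shock. Each particle path meets $\cC$ exactly once in the future, at a parameter between $\lambda$ and $\mu$. We label the path by the value of $r$ at that point. In Case II we first extend $r$ along the rest of $\cC$ as a smooth coordinate increasing to $\infty$. By the claim, $(t,r)$ maps $\cD\cap\{t<t_f\}$ diffeomorphically onto $\{0<t<t_f,\ r\ge r(t)\}$. In Case I, every path ends on the shock.

Attach the FRW region $r\le r(t)$. This gives (i). The first and second fundamental forms of the shock agree from the two sides, by Lemma \ref{data}. For a timelike surface, this implies that the metric is $C^{1,1}$ in Gaussian normal coordinates and that its curvature contains no delta functions \cite{Is,ST94}. This gives (ii).

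Let ${\bf v}$ be a vector in the exterior with components $v^0,v^1$ along $e_0,e_1$. By (\ref{dH}) and (\ref{Phi}),
\[
{\bf v}(\ln t)=H\left\{(1+\hat m)h\,v^0+\tfrac{3xw}{2c}\,v^1\right\},\qquad|{\bf v}\Phi|\le CH(|v^0|+|v^1|).
\]
By (\ref{bounds}), $t$ is a time function, and $|d\Phi|\le C|d\ln t|$ along causal curves. Each outer arc of a causal curve begins at its initial point or on the shock. So $\mu$, and hence $r$, stays bounded as long as $t$ stays in a compact subset of $(0,t_f)$. Thus $t$ takes every value in $(0,t_f)$ on an inextendible causal curve. Similarly, $|{\bf v}\Phi|\le CH|{\bf v}|$ when ${\bf v}$ is tangent to $t=const.$, so $r=\infty$ lies at infinite distance. This gives (iii).

Finally, $e_0t=(1+\hat m)h/(m+1)$ is bounded below, so the proper time back to $t=0$ is finite. The derivatives of $\ln\br$ and $\ln N$ along $\frac12(L_++L_-)$ are $-h$ and $2\hat mh$, so $\br\to0$ and $N\to\infty$. The curvature operator is diagonal in the frame of the fluid, and one of its eigenvalues is $2M/\br^3=H^2$. Hence $R_{ijkl}R^{ijkl}\ge4H^4$. This gives (iv). $\Box$

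\subsection{The invariant region}

\noindent{\bf Proof of Lemma \ref{main}:} We construct an open set $\cR$ of states that contains the data, and that the solution cannot leave in backward time. Put
\[
\tx=\xi+(1-m)x,\qquad\tz=\zeta-(1-m)x .
\]
For small $w$ the set $\cR$ is wide. As $\ln w$ increases, it narrows slowly to a small box around $h=\tx=\tz=1$, $x=0$. There is room for this because $w=O(\epsilon)$ on $\cC$.
\vspace{.2cm}

\noindent{\em Step 1: Definition of $\cR$.} We use large constants $C_0,C_1,u_0$ and small constants $\theta$, $\delta$ and $w_4>w_3>w_2>w_1$. They are chosen in this order, and $\epsilon$ is chosen last. Define continuous, piecewise smooth functions $l(w)$ and $u(w)$ by
\[
\begin{array}{c|c|c}
w&l(w)&u(w)\\\hline
(0,w_1]&-u_0&3/(bw)\\
{[w_1,w_2]}&-u_0&(3/(bw))(w_1/w)^\theta\\
{[w_2,w_3]}&\mbox{from $-u_0$ to $1/u_0$, linear in $\ln w$}&u_0\\
{[w_3,w_4]}&1/u(w)&\mbox{from $u_0$ to $1+\delta$, linear in $\ln w$}\\
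{[w_4,1)}&1/(1+\delta)&1+\delta
\end{array}
\]
Continuity of $u$ at $w_2$ determines $w_1$. In both cases we require $0<w<1$ and
\begin{gather}
|1-h|<\min\{C_0w,\delta^{3/2}\},\qquad x>-\delta,\label{R1}\\
l(w)<\tx<u(w),\qquad l(w)<\tz<u(w).\label{R2}
\end{gather}
In Case I, where $m=1$ and $b=\frac14$, put
\[
y=1-x-\tfrac59(1-h)+w,\qquad f(x)=6(x-\tfrac12)_+^2,\qquad g(x)=(1-x)(2x+\tfrac14).
\]
The variable $y$ measures the distance from the sonic state $x=1$, near which the shock stays at late times. We require in addition that
\begin{gather}
-g(x)-C_1w<\zeta<3(1-x)^2+C_1w,\label{I1}\\
\xi y>f(x),\label{I2}\\
x<\delta\quad\mbox{or}\quad y>\tfrac1{50}\,wx^4\ln(2+w/\epsilon).\label{I3}
\end{gather}
In Case II we require instead that
\begin{gather}
-m/2<\zeta<4,\qquad\xi>\psi(x),\label{II1}\\
x<\delta\quad\mbox{or}\quad(x<x_1\ \mbox{ and }\ wx^n<\sqrt\epsilon\,).\label{II2}
\end{gather}

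Let $\overline\cR$ be the closure of $\cR$ in $0<w<1$. Suppose that $x\ge\delta$ and that the second alternative in (\ref{I3}) or (\ref{II2}) holds, with equality allowed. Then $w\to0$ uniformly as $\epsilon\to0$, and in Case I, $x\le1+(1+C_0)w$. So for small $\epsilon$, the following hold on $\overline\cR$:
\begin{equation}\label{facts}
\begin{gathered}
-\delta\le x\le2,\qquad|x|\le\delta\ \mbox{ if }w\ge w_1,\qquad y>0\ \mbox{ in Case I},\\
0\le w\xi\le3/b+2,\qquad-\tfrac34m\le\zeta\le4\ \mbox{ if }w\le w_4 .
\end{gathered}
\end{equation}
For the last bound we used $g\le\frac{81}{128}$. For $w\ge w_4$, both $P$ and $Q$ are $\frac32+O(\delta)$. Thus all the bounds in Lemma \ref{main} hold on $\overline\cR$.
\vspace{.2cm}

\noindent{\em Step 2: The data lie in $\cR$.} For large $C_0,C_1$ and small $\epsilon$, every condition except (\ref{I2}) and (\ref{I3}) follows from (\ref{dataest}), (\ref{aux}) and $sz<m$. In Case I these give
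\[
x=cz-\tfrac14w+O(w^2),\quad1-h=\tfrac34czw+O(w^2),\quad cz\le1+\tfrac14w+O(w^2).
\]
Hence $y\ge\frac7{12}w-O(w^2)\ge\frac12w$. Since $w\le5\epsilon$, (\ref{I3}) holds. Since $w\xi=8+O(w)$, we have $\xi y>3>f$, which is (\ref{I2}). The data in Case I depend only on $z$ and $\epsilon$, so $r_*$ plays no role.
\vspace{.2cm}

\noindent{\em Step 3: Reduction to the faces.} Each condition defining $\cR$ is built from finitely many inequalities $F>0$ with $F\in C^1$. We assign $L_-$ to the conditions on $\zeta$ and $\tz$, and $L_+$ to all the others. It suffices to show that, at a point of $\overline\cR$ where a condition fails, the assigned derivative of each of its vanishing functions $F$ is positive. We then say that the face is {\em inward}. At a corner of $l$ or $u$, this is required of both adjacent formulas.

To see that this suffices, take a triangle in $\cD$ on which the solution does not stay in $\cR$, and a point of failure with $\mu-\lambda$ least. There $H>0$ by (\ref{LH}), $w>0$ by (\ref{Lw}), and $w<1$ because $\rho>0$. So the state lies in $\overline\cR$, and one of the conditions fails. That condition then also fails at nearby points in the direction opposite to its assigned $L_\pm$. These points have smaller $\mu-\lambda$, which is a contradiction.

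For $w\le w_4$ we use the following form of (\ref{Lx})--(\ref{xz}), in which $V=m+1-6x^2$:
\begin{equation}\label{red}
\begin{aligned}
L_+x&=-x(m-x)+O(w),\\
L_-x&=-x(m+x)+O(w(1+\xi)),\\
L_+\ln w&=\zeta+1-m+x+O(w),\\
L_-\ln w&=\xi+1-m-x+O(w(1+\xi)),\\
L_+\xi&=V-\xi(\zeta+m)-bw\xi^2+O(w(1+\xi)),\\
L_-\zeta&=V-\zeta(\xi+m)+O(w(1+\xi)).
\end{aligned}
\end{equation}
By (\ref{facts}), the constants here depend only on $\sigma$ and $C_0$.

For $w\ge w_4$ we expand (\ref{Lh})--(\ref{LP}) about $h=\tx=\tz=1$, $x=0$, at fixed $w$. With $k=\frac34(1-\sigma)w\in(0,1)$, this gives
\begin{equation}\label{box}
\begin{aligned}
L_+(1-h)&=-\hat m(1+h)(1-h)+O(\delta^2),\\
L_+x&=-mx+\tfrac{\sigma w}{1+\sigma}(\tz-1)+O(\delta^{3/2}),\\
L_+\ln w&=(1-w)\{\tfrac32(1-\sigma)+O(\delta)\},\\
L_+\tx&=-(m+1+k)(\tx-1)-(1-k)(\tz-1)+O(\delta^{3/2}),\\
L_-\tz&=-(m+1+k)(\tz-1)-(1-k)(\tx-1)+O(\delta^{3/2}),
\end{aligned}
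\end{equation}
with constants depending only on $\sigma$. The terms linear in $x$ cancel in the last two lines. This is the reason for using $\tx$ and $\tz$.
\vspace{.2cm}

\noindent{\em Step 4: The faces of (\ref{R1}), the face $x=\delta$, and all faces with $w\ge w_4$.} By (\ref{Lh}),
\[
L_+\frac{1-h}w=-\{\hat m(1+h)+L_+\ln w\}\frac{1-h}w-x(Q-\tfrac32h).
\]
For $w\le w_4$ the brace is $1+(\zeta+m)+x+O(w)\ge\frac12$. For $w\ge w_4$ it is at least $\frac12$ by (\ref{box}). The last term is at most $24$ in absolute value. So the faces $|1-h|=C_0w$ are inward if $C_0>48$.

For $w\le w_4$ the faces $|1-h|=\delta^{3/2}$ are not reached, and the faces $x=\pm\delta$ are inward by (\ref{red}). For $w\ge w_4$ all of these faces are inward by (\ref{box}), since $\frac\sigma{1+\sigma}<m$. So are the faces of (\ref{R2}), since $m+1+k>1-k$. The faces of (\ref{I1}), (\ref{I2}) and (\ref{II1}) are not reached for $w\ge w_4$, because there $|x|\le\delta$ and $\xi,\zeta=1+O(\delta)$. From now on, $w\le w_4$.
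\vspace{.2cm}

\noindent{\em Step 5: The faces of (\ref{R2}).} For large $u_0$, (\ref{facts}) shows that the lower faces are not reached for $w\le w_2$, and that $\tz=u$ is not reached for $w\le w_3$. On $\tx=u$ with $w\le w_3$ we have $\tx\ge u_0$, so (\ref{red}) gives
\begin{align*}
L_+\ln\tx&=-(\zeta+m)-bw\tx+O(1/u_0),\\
L_+\ln(w\tx)&=x-3\sigma-bw\tx+O(1/u_0+w).
\end{align*}
On $(0,w_1]$ the second expression is negative, because $bw\tx=3$ and $x\le2$. On $[w_1,w_2]$ we have $|x|\le\delta$, so
\[
L_+\ln(w^{1+\theta}\tx)\le\delta-3\sigma+O(1/u_0+w+\theta)<0 .
\]
On $[w_2,w_3]$ the first expression is negative, because $\zeta+m\ge m/4$.

There remain the lower faces on $[w_2,w_4]$ and the upper faces on $[w_3,w_4]$. There (\ref{red}) gives
\[
L_+\tx=m+1-\tx(\tz+m)+O(\delta|\tx-\tz|+\delta^2+w),
\]
and the same formula for $L_-\tz$ with $\tx$ and $\tz$ exchanged. The constants may now depend on $u_0$. On the lower face, $\tx\le1/u$ and $0\le\tz+m\le u+m$, so the main term is at least $m(1-1/u)$. On the upper face, $\tx=u$ and $\tz\ge1/u$, so it is at most $-m(u-1)$. The same holds with $\tx$ and $\tz$ exchanged.

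Now $|\tx-\tz|\le4(u-1)$ and $u-1\ge\delta$. So if $\delta$ and then $w_4$ are small, these derivatives point inward with size at least $m\delta/(2u_0)$. The faces themselves move at a rate bounded by $C(|wl'|+|wu'|)$, because $L_\pm\ln w$ are bounded in this range. We make this rate less than $m\delta/(2u_0)$ by taking $w_4/w_3$ and $w_3/w_2$ large.
\vspace{.2cm}

\noindent{\em Step 6: The remaining faces in Case II.} We have $V\ge m-\frac12>0$ for $|x|\le\frac12$. For $x\ge\frac12$ we have $V>-12m$ and $\psi\ge48$. Thus $V+\frac m4\psi$ has a positive lower bound. Also $x\psi'\ge n\psi$. By (\ref{red}), for small $w$,
\[
\begin{array}{ll}
L_-\zeta\le m+1-4(\xi+m)+O(w(1+\xi))<0&\mbox{on }\zeta=4,\\[2pt]
L_-\zeta\ge V+\frac m4(\xi+m)>0&\mbox{on }\zeta=-m/2,\\[2pt]
L_+(\xi-\psi)\ge V-6\psi+8\psi-O(w)>0&\mbox{on }\xi=\psi,\\[2pt]
L_+x<0&\mbox{on }x=x_1,\\[2pt]
L_+\ln(wx^n)\le5-n(m-x_1)+O(w/\delta)<0\quad&\mbox{for }\delta\le x\le x_1 .
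\end{array}
\]
This completes Case II.
\vspace{.2cm}

\noindent{\em Step 7: The faces of (\ref{I1}).} Here $V=2-6x^2$. By (\ref{red}) and (\ref{facts}), $L_-\ln w\ge-C$. Also $g\ge-Cw$, because $-\delta\le x\le1+(1+C_0)w$. The constants $C$ in this step do not depend on $C_1$. On the lower face,
\[
L_-(\zeta+g+C_1w)\ge\{V+g-x(1+x)g'\}+(C_1-C)w\xi-C(1+C_1)w .
\]
The brace equals $2(1-x)^2(1+2x)+\frac14(1+x^2)\ge\frac14$. On the upper face, $L_-(3(1-x)^2+C_1w-\zeta)$ obeys the same estimate with the brace replaced by
\[
6x(1-x^2)+3(1-x)^2-V=1+9x^2-6x^3\ge1 .
\]
So both faces are inward if $C_1>C$ and $w_4$ is small.
\vspace{.2cm}

\noindent{\em Step 8: The faces of (\ref{I2}) and (\ref{I3}).} On the face $\xi y=f$ with $x\le\frac12$ we have $\xi=f'=0$, so $L_+(\xi y-f)=y(V+O(w))>0$.

On the faces that remain, $x\ge\delta$ and the second alternative in (\ref{I3}) holds, with equality allowed. Hence $w\le Cy$, and $w\to0$ as $\epsilon\to0$. Constants may therefore depend on everything except $\epsilon$. We have $1-x=y+O(w)=O(y)$, and $\zeta=O(y)$ by (\ref{I1}). Thus $Q=-\frac34+O(y)$. Up to errors $O(wy)$, equations (\ref{Lh})--(\ref{Lw}) now read
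\begin{gather*}
L_+(1-h)=-2(1-h)+\tfrac94w,\qquad L_+w=w,\\
L_+x=-x(1-x)+\tfrac53(1-h)-\tfrac74w .
\end{gather*}
The coefficient $\frac59$ in $y$ was chosen so that these combine to give
\begin{equation}\label{Ly}
L_+y=xy+\tfrac12w+O(wy).
\end{equation}

Consider the face $\xi y=f$ with $x>\frac12$. By (\ref{red}), (\ref{Ly}) and the upper bound in (\ref{I1}),
\begin{align*}
L_+(\xi y-f)&=yV-f(\zeta+1-x)+x(1-x)f'+\tfrac14w\xi(2-f)+O(w)\\
&\ge y\{V-(4-3x)f+xf'\}+\frac{wf(2-f)}{4y}-Cw .
\end{align*}
With $q=x-\frac12>0$, the brace is $\frac12-9q^2+18q^3$. Its minimum is $\frac16$, at $q=\frac13$. Also $f\le\frac32+O(w)<2$. So the right side is positive if $y>6Cw$. If $y\le6Cw$, then $f=\frac32+O(w)$. The middle term is then bounded below by a positive constant, and the right side is again positive.

Finally, consider the face $y=\frac1{50}wx^4\ln(2+w/\epsilon)$ with $x\ge\delta$. Since $|L_+\ln w|\le6$ and $x^4\le2$,
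\[
L_+\ln\ln(2+w/\epsilon)\le\frac6{\ln(2+w/\epsilon)}=\frac{6wx^4}{50y}\le\frac w{4y}.
\]
By (\ref{I1}), $4(1-x)-\zeta\ge(1-x)(1+3x)-C_1w\ge y-Cw$. Hence, by (\ref{red}) and (\ref{Ly}),
\begin{align*}
L_+\ln\frac y{wx^4\ln(2+w/\epsilon)}&\ge\frac w{2y}-\zeta+4(1-x)-\frac w{4y}-Cw\\
&\ge y+\frac w{4y}-Cw\ \ge\ \sqrt w-Cw\ >\ 0 .
\end{align*}
Every face is therefore inward. This proves Lemma \ref{main}, and with it Theorems \ref{thm1} and \ref{thm2}. $\Box$

\section{Estimates for the Shock Position}

Let $t_0$ be the time at which the shock first becomes visible at the FRW center, and let $\sqrt{N_0}$ be the number of Hubble lengths to the shock at that time. Let $t_{crit}$ be the time at which $N=1$ on the shock. In Case II we take $t_f$ larger than both. These are the quantities estimated in Section 7 of \cite{ST04}.

\begin{Corollary}
For the solutions of Theorems \ref{thm1} and \ref{thm2}, with $s_\infty=c-O(\epsilon)$,
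\[
\frac{1+s_\infty}m\le\sqrt{N_0}\le\frac{1+c}m,\qquad(m-s_\infty)^{-\frac{m+1}m}\le\frac{t_{crit}}{t_0}\le(m-c)^{-\frac{m+1}m}.
\]
\end{Corollary}

\noindent{\bf Proof:} By (\ref{shock}), $r_*+s_\infty\eta\le r\le r_*+c\eta$. Light that leaves the shock at conformal time $\eta$ reaches the center at conformal time $\eta+r$, so $\eta(t_0)=r_*$. The estimates now follow from $\sqrt N=r/(m\eta)$ and $t\propto\eta^{(m+1)/m}$. $\Box$
\vspace{.2cm}

For pure radiation, as $\epsilon\to0$,
\[
\sqrt{N_0}\to1+\frac1{\sqrt3}\approx1.58,\qquad\frac{t_{crit}}{t_0}\to\frac32(2+\sqrt3)\approx5.60 .
\]
So the shock comes into view while it is still beyond the Hubble length.

\section{Concluding Remarks}

A single fluid with $p=\rho/3$ can carry a shock from the Big Bang, through the Hubble length and on for all time, leaving an exactly uniform expansion behind it. The mass behind the shock is finite at each time. The crossing $N=1$ needs no special treatment, because the equations in the frame of the fluid are regular there.

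The theorems have several limitations. The shocks are weak, since $\epsilon$ must be small. For $\sigma\ne1/3$ the bound on $\epsilon$ depends on $t_f$, and we have not proved existence for all time. The exterior is determined by the shock and cannot be assigned. We do not claim that it is asymptotically flat or has finite total mass, and we have not studied stability. Finally, our interior is exactly FRW, so it has none of the anomalous acceleration of the interiors in \cite{Al}. Whether those interiors also admit a complete exterior beyond the Hubble length remains open.

\end{document}
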